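# Monadic definability of gain-graphic matroids: a new obstruction and two dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funk, Matthews and Mayhew gave two conditions that a group Γ must satisfy if the class of Γ-gain-graphic matroids is definable in counting monadic second-order logic. We prove a third, which does not follow from theirs. We also prove that the class is definable for every fibre power of a finite group, and that the class of frame matroids is definable. Together these results decide definability for all virtually abelian groups, more generally for all finite-by-abelian-by-finite groups, and for all varieties of groups.

## 1. Introduction

Let 𝓜(Γ) be the class of Γ-gain-graphic matroids. MSO is the monadic second-order logic of matroids: it has variables for subsets of the ground set, inclusion, and an independence predicate. CMSO adds predicates for cardinality modulo fixed integers.

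### Previous results

Funk, Mayhew and Newman [7] proved that the class of bicircular matroids is MSO-definable. They conjectured the same for frame matroids, and for 𝓜(Γ) with Γ finite. They also noted that the methods of Mayhew, Newman and Whittle [10] give non-definability when Γ has elements of unbounded order. To my knowledge, the strongest result proved so far is the following.

**Theorem 0** (Funk, Matthews and Mayhew [6, Theorems 5.7 and 6.4]). *If 𝓜(Γ) is CMSO-definable, then Γ is uniformly locally finite, and its F-conviviality graph is finite for every finite subgroup F.*

Here *uniformly locally finite* means that, for each k, the k-generated subgroups have bounded finite order. Conviviality is recalled in Section 6.

The paper [6] also announces definability for finite groups, for an infinite direct power of ℤ₂, and, in work with Ben-Shahar, for an unspecified hierarchy of infinite groups. It gives no proofs of these claims, which rest on a structure theorem described there as work in progress.

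### New results

Let w(x,y) be a group word in two tuples of variables. A *w-ladder of length n* in Γ consists of tuples a₀,…,aₙ and b₀,…,bₙ such that:

- w(aᵢ,bⱼ) depends only on j−i;
- w(aᵢ,bⱼ)=1 for j<i, and w(aᵢ,bᵢ)≠1.

Say that Γ *has centralised ladders* if there is a word w with the following property. For all n and r, there are a w-ladder of length n in Γ and r distinct elements of Γ that commute with each other and with all entries of the ladder.

**Theorem A.** *If Γ has centralised ladders, then 𝓜(Γ) is not CMSO-definable. In particular, if 𝓜(Γ) is CMSO-definable, there is a function h such that |H:Z(H)| ≤ h(|H′|) for every subgroup H≤Γ with finite derived subgroup H′.*

This goes beyond both parts of Theorem 0. For odd p, the countably infinite extraspecial group of exponent p satisfies both conclusions of Theorem 0, but Theorem A excludes it (Example 6.2).

Write Γ≈Δ if Γ and Δ have the same finitely generated subgroups up to isomorphism. Then 𝓜(Γ)=𝓜(Δ). For a finite group F with a normal subgroup N, define the *fibre power*

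F[N] = { (f₁,f₂,…) ∈ F^ℕ : all fᵢ lie in the same coset of N }.

Thus F[1]≅F and F[F]=F^ℕ.

**Theorem B.** *If Γ≈F[N] with F finite, then 𝓜(Γ) is MSO-definable. The class of all frame matroids is also MSO-definable.*

This proves the two definability conjectures from [7] mentioned above. It includes the two explicit cases announced in [6], and may overlap with the hierarchy announced there.

Call Γ *universal* for a variety of groups 𝔙 if Γ∈𝔙 and every finitely generated member of 𝔙 embeds in Γ. Every variety has such a group. In this case 𝓜(Γ) consists of the matroids that are gain-graphic over some member of 𝔙.

**Theorem C.** *Suppose that either*

*(a) Γ has a finite-index subgroup whose derived subgroup is finite, or*

*(b) Γ is universal for a variety 𝔙.*

*Then the following are equivalent:*

1. *𝓜(Γ) is CMSO-definable;*
2. *𝓜(Γ) is MSO-definable;*
3. *Γ≈F[N] for some finite group F and normal subgroup N.*

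*For abelian Γ, these hold exactly when Γ has finite exponent. In case (b), they hold exactly when 𝔙 is generated by a finite group all of whose Sylow subgroups are abelian.*

I do not know whether the three conditions are equivalent for every group. The classification of finite simple groups is used only in case (b).

## 2. Preliminaries

We use standard facts about matroids [11] and biased graphs [13]. A *biased graph* Ω is a graph G with a set of cycles, called *balanced*, such that no theta subgraph contains exactly two balanced cycles. An edge set is balanced if all its cycles are.

The *frame matroid* M(Ω) has rank function

r(X) = |V(X)| − b(X),

where b(X) counts the balanced components of X. Its circuits are the balanced cycles, together with the thetas and handcuffs containing no balanced cycle. Thus every circuit is connected and has minimum degree at least two, and a cycle is balanced exactly when it is a circuit. A *joint* is an unbalanced loop. The *star* of a vertex is the set of edges incident with it.

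A *Γ-gain function* labels the oriented edges by elements of Γ, with reversal inverting the label. The biased graph is *Γ-gainable* if, for some gain function, its balanced cycles are exactly the cycles of gain 1. The class 𝓜(Γ) consists of the frame matroids of these biased graphs. Both 𝓜(Γ) and the class of frame matroids contain all graphic matroids and are closed under minors and direct sums.

We use the following Myhill–Nerode lemma. Fix a finite set C of colours. For disjoint finite sets U,V and maps c:2^U→C and d:2^V×C→{0,1}, let (U,c)⊞(V,d) be the hypergraph on U∪V whose hyperedges are the sets X∪Y with X⊆U, Y⊆V and d(Y,c(X))=1. A matroid is identified with its hypergraph of independent sets.

**Lemma 2.1** ([6, Lemma 3.7]). *Let 𝓜 be CMSO-definable. Call (U,c) and (U′,c′) equivalent if, for every (V,d), either both or neither of (U,c)⊞(V,d) and (U′,c′)⊞(V,d) belong to 𝓜. There are only finitely many equivalence classes.*

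## 3. The ladder obstruction

Suppose that Γ has centralised ladders for the word w. Allowing empty factors, write

w = u₁(x)v₁(y)⋯u_k(x)v_k(y), with k≥1.

For n,m≥2 we construct a biased graph Ω(n,m) on ℓ=4k+2 vertices. It will be Γ-gainable when n=m, and gainable over no group when n<m.

### The construction

Take two disjoint directed paths of length 2k: a *left* path from s to t, and a *right* path from s′ to t′. Add directed edges s′→s and t→t′. Now replace each edge by a *bundle* of parallel edges, as follows.

In both paths, the edges of each odd-position bundle are indexed by {∗,1,…,n}, and those of each even-position bundle by {∗,1,…,m}. The edges s′→s are indexed by triples e=(c,i,i′), and the edges t→t′ by triples f=(c,j,j′). We call c∈{1,2,3,4} the *type*. Each of these two bundles contains (c,∗,∗) for every c, and also the following triples.

| Type | Pairs (i,i′) for s′→s | Pairs (j,j′) for t→t′ |
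|---|---|---|
| 1 | (i,i), 1≤i≤n | (j,j), 1≤j≤m |
| 2 | (i,i+1), 1≤i<n | (j,j+1), 1≤j<m |
| 3 | (n,∗) | (j,∗), 1≤j<m |
| 4 | (1,∗) | (1,∗) |

Finally, add a joint at every vertex.

The *row* ρ(e) of e=(c,i,i′) consists of e, the odd-position left edges with index i, and the odd-position right edges with index i′. Define ρ(f) in the same way, using even positions. Each set ρ(e)∪ρ(f) is a Hamiltonian cycle.

Declare ρ(e)∪ρ(f) balanced when e and f have the same type, except when both are (4,1,∗). We call that pair *special*. All other cycles are unbalanced.

A theta subgraph either lies within a bundle or consists of a Hamiltonian cycle and one parallel edge. Two distinct balanced cycles differ in at least two bundles, so no theta contains both. Hence Ω(n,m) is a biased graph.

**Lemma 3.1.** *Ω(n,n) is Γ-gainable.*

*Proof.* Choose a ladder of length n+1 and a finite set T of commuting elements centralising it, with |T| greater than the number of cycles of Ω(n,n). Put a_∗=a_{n+1} and b_∗=b₀. For i,j∈{∗,1,…,n}, we have w(aᵢ,bⱼ)=1 whenever either index is ∗.

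Choose independent uniformly random *tags* from T: one for each edge of the path bundles, and one, τ_c, for each type c. Assign gains as follows.

- An edge in position 2h−1 with index i gets u_h(aᵢ) times its tag.
- An edge in position 2h with index j gets v_h(bⱼ) times its tag.
- An edge e from s′ to s of type c gets τ_c, times the tags of the right edges of ρ(e), times the inverses of the tags of its left edges.
- An edge f from t to t′ is treated in the same way, with τ_c⁻¹ in place of τ_c.
- Joints get any nonidentity gain.

If e=(c,i,i′) and f=(c,j,j′), all tags cancel around ρ(e)∪ρ(f). Its gain is therefore

w(aᵢ,bⱼ) w(a_{i′},b_{j′})⁻¹.

By the table and the ladder conditions, this is 1 except for the special pair, where it is w(a₁,b₁)≠1.

In the gain of every other non-loop cycle, some tag has total exponent ±1. There are three cases.

- A Hamiltonian cycle through e and f that differs from ρ(e)∪ρ(f) has a path edge outside these rows. Take the tag of that edge.
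- For ρ(e)∪ρ(f) with e and f of different types, take the tag of either type.
- For two parallel edges, take a tag occurring in the gain of only one of them.

Given the other tags, at most one value of this tag makes the gain 1. So each such cycle has gain 1 with probability at most 1/|T|. Some choice of tags therefore makes all of them unbalanced. ∎

**Lemma 3.2.** *If n<m, then Ω(n,m) is not gainable over any group.*

*Proof.* Suppose it has a gain function. Let α_e and β_f be the gains of e and f. Let L(i,j) be the gain of the left path that uses index i in odd positions and j in even positions, and define R(i,j) similarly on the right. For e=(c,i,i′) and f=(c,j,j′), the cycle ρ(e)∪ρ(f) is balanced exactly when

R(i′,j′) = α_e L(i,j) β_f. (1)

Define

D_L(i,j) = L(i,j) L(∗,j)⁻¹ L(∗,∗) L(i,∗)⁻¹,

and define D_R from R in the same way. Note that D_R(∗,∗)=1.

Equation (1) holds for each of the three pairs obtained by replacing e, f or both by (c,∗,∗). Combining these three equations gives

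R(∗,j′)⁻¹R(∗,∗)R(i′,∗)⁻¹ = β_f⁻¹ L(∗,j)⁻¹L(∗,∗)L(i,∗)⁻¹ α_e⁻¹.

Consequently (1) is equivalent to

D_R(i′,j′) = α_e D_L(i,j) α_e⁻¹. (2)

Since n<m, both bundles contain (3,n,∗), so (2) gives D_L(n,n)=1. Type 1 shows that D_L(i,i)=1 implies D_R(i,i)=1. For i≥2, type 2 then gives D_L(i−1,i−1)=1. By induction, D_L(1,1)=1. Thus (2) holds for the special pair, although its cycle is unbalanced. This is a contradiction. ∎

**Lemma 3.3.** *Apart from isolated vertices and the names of vertices, Ω(n,m) is the only biased graph representing M(Ω(n,m)).*

*Proof.* Consider any representation. A bundle together with its two joints is a uniform rank-two restriction with at least four elements. This restriction is connected and non-graphic, so it is represented by a connected unbalanced subgraph on exactly two vertices.

Each original joint belongs to two such restrictions, whose union has rank three. Their vertex pairs are therefore different, and the element is again a joint. No two of these joints are parallel in the matroid, so they lie at distinct vertices. A bundle element is parallel to neither of its two joints, so it joins their vertices. This determines the graph. Its balanced cycles are the cycles that are circuits. ∎

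### Proof of Theorem A

Let Uₙ consist of the joints, the odd-position bundles and the bundle s′→s. Let V_m consist of the remaining edges.

Give all subsets of Uₙ with more than ℓ elements one colour. For any other X⊆Uₙ, let its colour cₙ(X) record:

- its joints, and its number of edges in each bundle;
- whether X is a row ρ(e), and if so, the type of e and whether e=(4,1,∗).

The colours come from a finite set independent of n.

For Y⊆V_m, the set X∪Y is independent exactly when no component has more edges than vertices and there is no balanced cycle. The first condition is determined by cₙ(X) and Y. If it holds, then |X∪Y|≤ℓ, so X∪Y contains a balanced cycle only if it is one. This too is determined by cₙ(X) and Y. Hence

M(Ω(n,m)) = (Uₙ,cₙ) ⊞ (V_m,d_m)

for a map d_m independent of n.

If 𝓜(Γ) were CMSO-definable, Lemma 2.1 would give n<m with (Uₙ,cₙ) equivalent to (U_m,c_m). But M(Ω(m,m))∈𝓜(Γ) by Lemma 3.1, whereas M(Ω(n,m))∉𝓜(Γ) by Lemmas 3.2 and 3.3. This proves the first assertion.

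For the second, suppose that Γ has subgroups H with |H′|=q fixed and |H:Z(H)| arbitrarily large or infinite. In such an H, each element has a centraliser of index at most q. If H has an abelian subgroup of index t, intersecting it with the centralisers of t coset representatives shows that |H:Z(H)|≤tq^t.

So for any s we can choose H in which the centraliser of any 2s elements is non-abelian. Choose s non-commuting pairs (aᵢ,bᵢ) successively, each in the centraliser of all earlier pairs. For large s, some n+1+r of these pairs have the same commutator. Any n+1 of them form a ladder for w=[x,y]. The r remaining elements aᵢ are distinct, and commute with each other and with this ladder. Thus Γ has centralised ladders. ∎

## 4. Recovering a graph from its frame matroid

For a vertex set K, let E[K] be the set of edges with at least one end in K. Call a biased graph *reduced* if it is connected and unbalanced and satisfies the following.

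**(R1)** It has no balanced cycle of length one or two.

**(R2)** If K is nonempty and has at most two neighbours outside K, then E[K] is unbalanced.

Throughout this section Ω is reduced, with graph G=(V,E) and matroid M. *Definable* means defined in M by an MSO formula with set parameters, where the formula does not depend on Ω but the values of the parameters may. Any bounded number of subsets of E may thus be taken as known. A case distinction can be recorded by whether a parameter is empty. Circuits, cocircuits and independence in a given minor are all expressible in MSO.

**Theorem 4.1.** *The family of vertex stars of a reduced biased graph is definable in its frame matroid.*

Encoding a graph by its stars follows [7]. We also use Courcelle's method of defining orientations [2].

**Lemma 4.2.** *Suppose that a connected graph has a definable family of sets as its vertices, a subset of E as its edges, and definable incidence. Then any given orientation of it is definable.*

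*Proof.* Take a root and a depth-first spanning tree as parameters. Paths are definable from incidence, so the ancestor relation is definable. Every edge joins comparable vertices. One more parameter lists the edges directed from ancestor to descendant. ∎

### Proof of Theorem 4.1

Choose a maximal collection of disjoint vertex sets, each minimal subject to inducing an unbalanced subgraph. On each of them choose a spanning unbalanced cycle. Let 𝒵 be this nonempty collection of cycles, let Z be the union of their edge sets, and put R=V−V(Z).

By maximality, G[R] is balanced. By minimality, (R1) and the theta property, each cycle of 𝒵 of length at least three is an induced subgraph.

**Step 1: the stars of vertices in R.** Form G* from G∖Z by identifying all of V(Z) to one vertex ∞. The rank formula shows that M/Z is the cycle matroid of G*. Let J be the star of ∞, taken as a parameter.

If S⊆R and |S|≤2, then G*−S is connected. Indeed, a component K avoiding ∞ would have E[K] contained in G[R], contrary to (R2).

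We use a variant of Tutte's description of vertices by non-separating cocircuits. We claim that D is the star of a vertex of R if and only if

> D is a cocircuit of M/Z, and every element of M/Z outside D∪J lies in a circuit of M/Z that meets J and avoids D.

Let v∈R. There is no loop at v, and G*−v is connected, so the star of v is a bond. Let xy be an edge with x,y∈R−v. Deleting one further vertex of R leaves G*−v connected. By Menger's theorem, G*−v has paths from ∞ to x and to y that meet only at ∞. Together with xy they form the required circuit.

Conversely, let D satisfy the condition. The side of the bond D not containing ∞ is connected. It has no edge, since such an edge could not lie in a cycle through ∞ avoiding D. So that side is a single vertex, which proves the claim.

It follows that the sets E[K] and δ(K)=E[K]∩J, for the components K of G[R], form definable families.

**Step 2: the cycles of 𝒵 and the edges incident with each.** For each component K of G[R], choose a spanning tree T_K and an edge g_K∈δ(K). Let C_K∈𝒵 be the cycle met by g_K. The set B consisting of Z and all the T_K and g_K is a basis of M. Each component of B contains exactly one member of 𝒵.

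Form an auxiliary graph A with vertex set 𝒵. Each edge of G joining two components of B becomes an edge of A between their cycles. The graph A is connected. The fundamental circuit, with respect to B, of an edge of A meets Z in exactly the two corresponding cycles.

If 𝒵 has one member, that member is Z. Otherwise take a spanning tree of A and properly two-colour its vertices, thereby colouring Z. The members of 𝒵 are the intersections of the two colour classes with the fundamental circuits of the tree edges. So 𝒵 and A are definable. By Lemma 4.2 we can define an orientation of A in which every edge of δ(K)∩E(A) has tail C_K.

The cycle C_K is definable from K. If δ(K) contains an edge of A, take the tail of that edge. Otherwise all of δ(K) ends on C_K, and the fundamental circuit of each f∈δ(K)−g_K lies in C_K∪T_K∪{g_K,f}. At least one of these circuits meets C_K, and so identifies it. For if none did, the tree T_K+g_K would span E[K] in M. Then E[K] would be balanced and K would have just one neighbour, contrary to (R2).

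We can now define which members of 𝒵 are incident with an edge f∉Z.

- If both ends of f lie in V(Z), they are the members sharing an edge with its fundamental circuit.
- If f∈δ(K)∩E(A), take the head of f.
- If f∈δ(K)−E(A), take C_K.

Thus E_C=E[V(C)] is definable from C∈𝒵.

An edge belongs to at most two of the sets E_C. If it belongs to two, these correspond to its head and tail in A. Hence an arbitrary choice of subsets X_C⊆E_C, one for each C, can be encoded by two parameters. One records membership at tails of edges of A, and the other records all remaining memberships.

It therefore suffices to define the stars on a single C∈𝒵, using boundedly many parameters contained in E_C. If |C|≤3, take the stars themselves as parameters. Assume from now on that |C|≥4.

**Step 3: locating some edges along C.** Work in M/(E−E_C). By the usual contraction rule [13], this is the frame matroid of the following biased graph. Each balanced component of G−V(C) is contracted to a vertex, called a *hub*. Each edge from C to an unbalanced component becomes a joint on C.

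The hubs are precisely the components K of G[R] whose neighbours all lie on C. So their stars δ(K) are definable.

Call the elements of E_C−C *spokes*. Since C is induced, each spoke f is incident with exactly one vertex x(f) of C. Delete an edge of C to get a path P with vertices v₁<⋯<vₙ. Write P[x,y] for the edge set of the subpath between x and y.

Two spokes f,f′ at the same hub are *alike* if f=f′ or the cycle in P+f+f′ is balanced. This is an equivalence relation, since it is parallelism after contracting P. A hub is *plain* if all its spokes are alike. We record that

P together with all spokes at plain hubs is balanced. (3)

Indeed, this set is spanned by the tree consisting of P and one spoke from each plain hub.

Call all other spokes *active*. An *ear* is a joint, or a pair of unlike spokes at one hub. We assign to each active spoke f an ear ε(f) containing it. For a joint, let ε(f)={f}. At each non-plain hub, mark two unlike spokes, and pair f with the first marked spoke that is unlike f. This assignment is definable using two parameters.

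*Claim. The set P[v₁,x(f)] is definable from the active spoke f.*

One parameter records whether x(f) is the least vertex of C met by ε(f). We treat the spokes for which it is. The others are handled symmetrically, by reversing P and taking complements in P.

Choose an ear ε* whose least vertex x* on C is as large as possible. Then x(f)≤x*. Take as parameters ε*, the set P[v₁,x*], and the set of spokes at x*. This deals with the case x(f)=x*. If x(f)<x*, put

- Y=P∪ε*∪{f}, if f and ε* have the same hub;
- Y=P∪ε*∪ε(f), otherwise.

The set Y is connected and unbalanced, and |Y|=|V(Y)|+1. So it contains a unique circuit Q. No spoke of Y meets P before x(f), and Q has no vertex of degree one. Hence Q avoids P[v₁,x(f)].

Now let c∈P[x(f),x*]. The part of P after c, together with ε*, is connected and unbalanced. The part before c is either joined to it through the hub of f, or contains all the vertices of C met by ε(f). In both cases every component of Y−c is unbalanced. Thus Y−c is independent, and c∈Q.

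We conclude that P[v₁,x(f)]=P[v₁,x*]−Q, which proves the claim.

**Step 4: the stars on C.** Put

L={v₁,vₙ}∪{x(f) : f is active}.

Call two distinct vertices of C *linked* if both lie in L, or both are neighbours of the same plain hub. Let 𝒜 be the family of edge sets of the arcs of C between linked vertices, taking both arcs for each pair.

This family is definable. For two vertices of L, use the symmetric difference of their initial segments of P. For two spokes f,f′ at a plain hub, intersect P with the circuit in P+f+f′. The other arc is the complement in C.

We claim that distinct edges b,b′ of C are adjacent if and only if

> C−{b,b′} has no partition into two nonempty parts such that each member of 𝒜 avoiding b and b′ lies within one part.

If b and b′ are not adjacent, the two paths of C−{b,b′} form such a partition.

Suppose instead that b and b′ meet at v, and consider any partition of the path C−{b,b′} into two nonempty parts. Two consecutive edges lie in different parts; let u be their common vertex. Then C−{u,v} has two components. It suffices to find linked vertices in different components, because the arc between them through u avoids b and b′ and meets both parts.

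If both components meet L, we are done. Otherwise let I be a component avoiding L. All edges of C incident with I belong to P, and all spokes incident with I go to plain hubs. If one of these hubs has a neighbour in the other component, we are again done. If none does, let K consist of I and all vertices of G that were contracted into these hubs. The outside neighbours of K lie in {u,v}, and E[K] is balanced by (3). This contradicts (R2), and the claim follows.

So the vertices of C, viewed as pairs of adjacent edges, are definable. Step 3 now determines x(f) for every active spoke f.

By (3) and (R2), a plain hub has at least three neighbours. If f is a spoke at such a hub, x(f) is therefore the unique common end of all nonempty paths P[x(f),x(f′)], as f′ ranges over the spokes at that hub. Thus x(f) is definable for every spoke, and so are the stars on C. ∎

## 5. Proof of Theorem B

Let 𝓜 be either 𝓜(F[N]) or the class of frame matroids. Call a matroid *irreducible* if it is connected, is not graphic, and is not a 2-sum with a graphic part. As usual, the parts of a 2-sum have at least three elements. In a connected matroid they are isomorphic to proper minors.

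**Lemma 5.1.** *A matroid belongs to 𝓜 if and only if all its irreducible minors do.*

*Proof.* It suffices to show that every excluded minor for 𝓜 is irreducible. An excluded minor is connected and non-graphic. So it is enough to show that 𝓜 is closed under 2-sums with graphic matroids. We recall the standard construction (compare [3]).

Let the basepoint p have ends u,v in a biased graph Ω, possibly with u=v, and distinct ends x,y in a graph H. Delete p from both, and identify x with u and y with v. Declare a cycle balanced if it is a balanced cycle of Ω∖p, is a cycle of H∖p, or arises from a balanced cycle of Ω by replacing p with an x–y path of H∖p.

The circuits of the resulting frame matroid are the cycles of H∖p, the circuits of M(Ω) avoiding p, and the circuits through p with p replaced by an x–y path. (If u=v, a cycle of H∖p through both x and y becomes a tight handcuff.) These are the circuits of the 2-sum.

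If Ω has a gain function, give each non-loop edge of H∖p incident with y, directed towards y, the gain of p from u to v. Give all other edges of H∖p gain 1. This realises the new biased graph over the same group. ∎

**Lemma 5.2.** *Every biased graph without isolated vertices that represents an irreducible matroid M is reduced.*

*Proof.* The graph is connected and unbalanced because M is connected and non-graphic. Let X be a nonempty balanced edge set sharing s≤2 vertices with Y=E−X. Then Y is nonempty, so

1 ≤ r(X)+r(Y)−r(E) = s−b(X)−b(Y).

Hence s=2, X is connected, and b(Y)=0. Let u,v be the shared vertices. Note that |Y|≥r(Y)≥2.

Suppose |X|≥2. Then (X,Y) is a 2-separation. A circuit meeting both sides meets X in a forest whose leaves lie in {u,v}, that is, in a u–v path. Every u–v path W in X occurs in this way, because r(Y∪W)<r(Y)+r(W). So the part of the 2-sum on X is the cycle matroid of X with an edge uv added. This contradicts irreducibility.

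Thus X is a single non-loop edge, and both its ends are incident with Y. Applying this to a balanced cycle of length at most two gives (R1). Applying it to X=E[K] gives (R2). ∎

**Lemma 5.3.** *Suppose that the stars of a connected biased graph are distinct and are given by a formula in its frame matroid. Then F[N]-gainability of that biased graph is expressible in MSO.*

*Proof.* Call an F-gain function *admissible* if it gives gain 1 to every balanced cycle. We claim that F[N]-gainability is equivalent to the following condition.

> There is an admissible φ such that, for every unbalanced cycle C, some admissible φ_C agrees with φ modulo N on every edge and gives C a gain other than 1.

Given an F[N]-gain function realising the biased graph, take suitable coordinate projections. Conversely, use the finitely many φ_C as coordinates, and use φ in all remaining coordinates.

To express the condition, existentially quantify the parameters of Lemma 4.2 and require that they define an orientation. An F-gain function is then a partition of E into |F| labelled sets. A cycle has gain 1 exactly when each of its edges e can be given a tail label g∈F and a head label gφ(e) so that labels at a common vertex agree. Since F is finite, all of this is expressible in MSO. ∎

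We now construct a sentence ψ that holds for an irreducible matroid exactly when it belongs to 𝓜.

An irreducible matroid of rank at most two is a uniform matroid U_{2,n}. The values of n with U_{2,n}∈𝓜 form an initial segment, possibly infinite, so this case is expressible.

For rank at least three, ψ says that there are parameters for which the formula of Theorem 4.1 defines a family of sets with the following properties.

1. Every element lies in one or two members, and the graph having these members as its stars is connected.
2. The cycles of this graph that are circuits of the matroid satisfy the theta property.
3. The circuits of the matroid are exactly the circuits of the frame matroid of this biased graph.
4. In the case 𝓜=𝓜(F[N]), the biased graph is F[N]-gainable.

These conditions are expressible in MSO, the last by Lemma 5.3. If they hold, the matroid belongs to 𝓜. Conversely, an irreducible member of 𝓜 has a representation of the required kind, which is reduced by Lemma 5.2. Its stars are distinct because it is connected and has at least three vertices. Theorem 4.1 then supplies the parameters.

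Being a matroid is MSO-expressible [10]. So are connectivity and 2-separations [7], and so is being graphic, by Tutte's excluded-minor theorem. The part on X of a 2-separation (X,Y) of a connected matroid is obtained as follows: choose a circuit Q meeting both sides and p∈Q∩Y, contract (Q∩Y)−p, and delete Y−Q. Hence irreducibility is MSO-expressible.

Finally, MSO can quantify over minors. By Lemma 5.1, the sentence "this is a matroid, and each of its irreducible minors satisfies ψ" defines 𝓜. ∎

## 6. The dichotomies

### The exact content of Theorem 0

Let F be a finite subgroup of Γ. An *extension* of F is an embedding of F in a finite group H that itself embeds in Γ. Two extensions are *convivial* if they have embeddings in Γ that agree on F. Let 𝒩(H) be the set of isomorphism classes of extensions convivial with H. The F-conviviality graph of [6] is finite exactly when there are only finitely many sets 𝒩(H).

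By the Ryll-Nardzewski theorem, a countably infinite structure is *ω-categorical* exactly when its automorphism group has finitely many orbits on k-tuples for every k. The next proof is a standard argument with existentially closed models.

**Lemma 6.1.** *An infinite group Γ satisfies both conclusions of Theorem 0 if and only if Γ≈Δ for some countable ω-categorical group Δ.*

*Proof.* Both conclusions are invariant under ≈. An ω-categorical group Δ is uniformly locally finite. Moreover, 𝒩(H) is determined by which of the finitely many Aut(Δ)-orbits of embeddings F→Δ extend to H. This proves one direction.

Conversely, assume both conclusions, and let T be the universal theory of Γ. By uniform local finiteness, the models of T are the groups whose finitely generated subgroups all embed in Γ. Choose a countable existentially closed model Δ of T containing a copy of every finite subgroup of Γ. Then Δ≈Γ.

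For an embedding α:F→Δ, let p(α) be the set of extensions to which α extends as an embedding. Any finitely many members of p(α) embed over F in a single member, and 𝒩 can only shrink on passing to a larger extension. Since 𝒩 takes finitely many values, there is H_α∈p(α) with 𝒩(H_α)⊆𝒩(H) for all H∈p(α).

We claim that p(α)=𝒩(H_α). The inclusion ⊆ is clear. If H∈𝒩(H_α), then H is convivial with every finite subgroup of Δ containing α(F). By compactness, H and Δ embed over F in a model of T. Existential closedness gives H∈p(α), proving the claim. In particular, p takes finitely many values for each F.

If an embedding β:F→Δ extends to H_α, then p(β)⊆𝒩(H_α)=p(α). So α extends to H_β, and by symmetry p(α)=p(β).

Now suppose that p(α)=p(β), and let α′:F′→Δ extend α to a larger finite group. Then β extends to H_{α′}. By the previous paragraph, the restriction β′ of this extension to F′ satisfies p(β′)=p(α′). Back-and-forth therefore gives an automorphism of Δ taking α to β.

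There are finitely many isomorphism types of subgroups generated by a marked k-tuple, and each accounts for finitely many orbits. Hence Δ is ω-categorical. ∎

**Example 6.2.** Let p be an odd prime. Let V be a vector space of countably infinite dimension over 𝔽_p, with a nondegenerate alternating form β. Define a group on V×𝔽_p by

(v,s)(v′,s′) = (v+v′, s+s′+β(v,v′)).

This extraspecial group is well known to be ω-categorical [4]: by Witt's theorem, the isometries of V already have finitely many orbits on its k-tuples. By Lemma 6.1 it satisfies both conclusions of Theorem 0. Its centre and derived subgroup both have order p. By Theorem A, its class of gain-graphic matroids is not CMSO-definable, and neither is that of any group containing it.

In Theorem C, the implication 3⇒2 is Theorem B, and 2⇒1 is trivial. It remains to prove 1⇒3 and the two final assertions.

### Proof of Theorem C(a)

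We use Baur's theorem [1]: a countable ω-categorical module over a countable ring is a direct sum of copies of finitely many finite modules.

Assume 1. If Γ is finite, then Γ≅Γ[1], so suppose it is infinite. By Theorem A, the finite-index subgroup in (a) has a centre of finite index. So Γ has an abelian subgroup of some finite index q.

By Theorem 0 and Lemma 6.1, Γ≈Δ with Δ countable and ω-categorical. Every finite subgroup of Δ has an abelian subgroup of index at most q. König's lemma, applied along a chain of finite subgroups with union Δ, shows that Δ has one too. Call it A₀.

Let Φ be the characteristic subgroup of elements of Δ having finitely many conjugates. It contains A₀, so it is generated by A₀ and finitely many further elements. Each of these has a centraliser of finite index. Hence A=Z(Φ) is a characteristic abelian subgroup of finite index in Δ.

Choose a finite subgroup F₀ with Δ=AF₀. The automorphisms of Δ fixing F₀ pointwise act on A as ℤ[F₀]-module automorphisms, with finitely many orbits on k-tuples for each k. By Baur's theorem,

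A = B ⊕ N ⊕ N ⊕ ⋯

for some finite modules B and N. Absorb finitely many summands into B so that A∩F₀⊆B, and put F₁=BF₀. Then F₁∩A=B, so

Δ = (N⊕N⊕⋯) ⋊ F₁.

For F=N⋊F₁ we have F[N]≅N^ℕ⋊F₁. Up to isomorphism, the finitely generated subgroups of both Δ and F[N] are exactly the subgroups of the groups N^k⋊F₁. Hence Γ≈F[N].

Condition 3 implies finite exponent. Conversely, by Prüfer's theorem an abelian group Γ of finite exponent is a direct sum of cyclic groups of bounded order. So Γ≈B×N^ℕ≅(B×N)[N] for some finite abelian groups B and N. ∎

### Proof of Theorem C(b)

We use three known results.

**(V1)** A variety generated by a finite group with abelian Sylow subgroups has only finitely many subdirectly irreducible members, all finite (Ol'shanskii [12]; Freese and McKenzie [5]).

**(V2)** A locally finite variety is generated by a finite group if the chief factors of its finite members have bounded order and its finite nilpotent members have bounded class (Kovács and Newman [8]; see [9, Chapter 5]).

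**(V3)** There are only finitely many finite simple groups of any given exponent. This is a consequence of their classification.

Suppose first that 𝔙 is generated by a finite group with abelian Sylow subgroups. Let F be the product of the groups in (V1). Every finitely generated member of 𝔙 is finite and embeds in a finite power of F. Thus Γ≈F^ℕ=F[F], which is condition 3.

Now assume 1. It suffices to show that 𝔙 has such a generator, and we may assume that 𝔙 is nontrivial. By Theorem 0, it is locally finite, of some finite exponent e.

If 𝔙 contained a non-abelian finite p-group, it would contain a quotient of that group with derived subgroup of order p. Take direct powers of this quotient and identify the derived subgroups of the factors. This gives finite groups H∈𝔙 with |H′|=p and |H:Z(H)| unbounded, contrary to Theorem A. So all finite members of 𝔙 have abelian Sylow subgroups. By (V2), it remains to bound their chief factors.

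The variety is closed under direct products and contains arbitrarily large finite abelian groups. Hence Theorem A shows that, for each word w, the w-ladders in members of 𝔙 have bounded length. We apply this to

w(x; y₁,y₂) = [y₁xy₁⁻¹, y₂].

After passing to a quotient, a chief factor is a minimal normal subgroup N of a finite group H∈𝔙. Below, "bounded" means bounded in terms of 𝔙 alone.

*Non-abelian N.* Write N=S₀×⋯×Sₙ, where S₀ is simple and Sᵢ=gᵢ⁻¹S₀gᵢ. Choose non-commuting u,v∈S₀. Then aᵢ=gᵢ⁻¹ugᵢ and bⱼ=(gⱼ,v) form a w-ladder, since w(aᵢ,bⱼ) is [u,v] for i=j and is 1 otherwise. So n is bounded, and (V3) bounds |N|.

*Abelian N.* Let N be a p-group, put K=H/C_H(N), and let U be an irreducible K-submodule of N⊗𝔽, where 𝔽 is an algebraic closure of 𝔽_p. As an 𝔽_pK-module, U is a direct sum of copies of N. In particular, it is faithful.

Also U⋊K∈𝔙. Indeed, each N^d⋊K is a quotient of the subgroup of H^{d+1} consisting of tuples whose entries agree modulo N.

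*Claim. There is a constant b, depending only on 𝔙, with the following property. If Y≤K is an abelian p′-subgroup and χ is a linear character of Y occurring in U, then the orbit of χ under the normaliser N_K(Y) has size at most b.*

Let v≠0 be an eigenvector for χ. If the orbit is large, then, since Y has exponent dividing e, it contains a long sequence χ₀,χ₁,… with no term in the group generated by the earlier terms. Write χⱼ(a)=χ(gⱼagⱼ⁻¹), with gⱼ∈N_K(Y).

By duality for finite abelian groups, there are aᵢ∈Y with χⱼ(aᵢ)=1 for j<i and χᵢ(aᵢ)≠1. The characters take at most e values. By Ramsey's theorem, we may pass to a long subsequence on which χᵢ(aᵢ) is constant, and χⱼ(aᵢ) is constant over all j>i. With bⱼ=(gⱼ,v), we have in U⋊K

w(aᵢ,bⱼ) = (1−χⱼ(aᵢ))v.

This is a w-ladder whose length tends to infinity with the size of the orbit. The claim follows.

We now bound the generalised Fitting subgroup of K, which is the product of the Fitting subgroup and the components. The Fitting subgroup is abelian. It is a p′-group because U is faithful and irreducible. By Clifford's theorem its characters in U form one orbit, so its order is at most e^b.

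Let S₁,…,S_m be the components of K. For an abelian Sylow subgroup Y of a perfect finite group S, transfer gives

[Y,N_S(Y)]=Y and C_Y(N_S(Y))=1. (4)

The second equation shows that each Sᵢ has trivial centre. So each Sᵢ is simple, of bounded order by (V3), and their product D=S₁×⋯×S_m is direct.

Fix a prime q≠p, and let Y=Y₁×⋯×Y_m be a Sylow q-subgroup of D. Take an irreducible D-submodule W=W₁⊗⋯⊗W_m of U. Let I be the set of i such that Yᵢ≠1 and Sᵢ acts nontrivially on Wᵢ. For i∈I, the group Yᵢ acts faithfully and diagonalisably on Wᵢ. So some character χ of Y occurring in W is nontrivial on Yᵢ exactly for i∈I.

By the first equation in (4), N_{Sᵢ}(Yᵢ) moves every nontrivial character of Yᵢ. The claim gives 2^{|I|}≤b, and in particular |I|≤b.

The Frattini argument gives K=D·N_K(Y). So U is the sum of the translates of W under N_K(Y), and every Sᵢ acts nontrivially on one of them. Thus, whenever Yᵢ≠1, some conjugate of χ under N_K(Y) is nontrivial on Yᵢ. There are at most b such conjugates, each nontrivial on at most b factors. So at most b² components have order divisible by q.

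Every component has order divisible by some prime q≠p dividing e. Hence m is bounded, and so is the order of the generalised Fitting subgroup. That subgroup contains its centraliser in K, so |K| is bounded. Finally, N is generated by one K-orbit, so |N|≤p^{|K|} is bounded. By (V2), this completes the proof. ∎
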